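\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\class}[1]{\mathsf{#1}}
\newcommand{\sbA}{\boldsymbol{A}}
\newcommand{\up}{{\uparrow}}
\newcommand{\down}{{\downarrow}}
\newcommand{\sm}{\smallsetminus}
\newcommand{\bl}{\operatorname{bl}}
\newcommand{\ul}{\underline}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Fact}[Theorem]{Fact}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\begin{document}

\title[Structural Completeness is Undecidable]{Structural Completeness is Undecidable\\ for Varieties of Heyting and Brouwerian Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
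\keywords{Structural completeness, admissible rule, superintuitionistic logic, Brouwerian algebra, undecidability, finite model property.}

\begin{abstract}
A variety is structurally complete if it satisfies all of its admissible quasi-equations. For varieties of Heyting algebras, the hereditary form of this property has been known since 1978 to be decidable. We prove that structural completeness itself is not: no algorithm decides whether a finitely axiomatized superintuitionistic logic is structurally complete. Indeed, neither the positive nor the negative instances are recursively enumerable. The same holds for varieties of Brouwerian algebras and for normal extensions of $\mathbf{Grz}$. The proof rests on a new construction of finitely based structurally complete varieties. It also yields a finitely axiomatized structurally complete superintuitionistic logic that is undecidable and lacks the finite model property.
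\end{abstract}

\maketitle

\section{Introduction}

An inference rule is \emph{admissible} in a logic if its addition produces no new theorems. The logic is \emph{structurally complete} (SC) if all such rules are already derivable. Classical propositional logic is SC and intuitionistic logic is not, so one would like to know which superintuitionistic logics are. Algebraically, this is a question about varieties of Heyting algebras. Its negation-free form concerns varieties of Brouwerian algebras.

For the hereditary version of the property, the answer is complete. Citkin \cite{Cit78} showed that a variety of Heyting algebras has only SC subvarieties iff it omits five particular finite algebras. Such varieties are locally finite and finitely based, and an algorithm recognizes them from any finite set of axioms \cite{Cit25}. There is a similar criterion for Brouwerian algebras (see \cite{BM23}).

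No comparable description of the SC varieties has been found. Moraschini, Raftery and Wannenburg \cite{MRW} classify the passively SC varieties of De Morgan monoids, but leave the SC ones partly undetermined. Their analysis leads back to Brouwerian algebras, of which they construct $2^{\aleph_0}$ structurally incomplete varieties. Positive examples have been harder to find, as the problems closing \cite{Cit25} attest. The principal non-hereditary one is Medvedev's logic \cite{Pru76}. It has the finite model property by definition, and it was recently proved undecidable (see \cite{AK26}, which also reports an independent proof by Pawlowski). It is therefore not even recursively axiomatizable. To our knowledge, it has remained open whether structural completeness can be recognized from a finite set of axioms.

We prove that it cannot. For Heyting algebras, and for Brouwerian algebras, \emph{both the halting problem and its complement reduce to the question of whether a finitely based variety is SC} (Theorem~\ref{main}). Moreover, in each signature, \emph{some finitely based SC variety has an undecidable equational theory and is not generated by its finite members} (Theorem~\ref{wild}).

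The main difficulty is to produce finitely based SC varieties with enough room for computations. We must convert an arbitrary model of a term $\varphi$ into a substitution that makes $\varphi$ valid. To do so, we place above the model a finite record of its local behaviour, called a template. One axiom says that points below a template behave as the template predicts. A substitution can then inspect the template, and follow it only if it satisfies $\varphi$.

The enlarged model must itself obey the axioms, under every valuation. We secure this by letting the axioms take effect only below a widest possible antichain of `markers'. These are, roughly, the points with at least three covers. The model can be wired to its template without turning any further points of it into markers.

Markers are the points that violate the binary branching axiom of Gabbay and de Jongh \cite{GJ74}, who also use intermediate points to keep branching low. Our simulation of Minsky machines is in the tradition of Shehtman and Chagrov (see \cite{CZ93} and \cite[Chs.\,16,\,17]{CZ97}). A theorem of Kuznetsov \cite{Kuz85} allows us to work without the finite model property.

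\section{Preliminaries}

Unless we say otherwise, terms are those of Brouwerian algebras, built with $\to,\wedge,\vee$ and the greatest element $e$. We write $\class{K}\models\varphi$ for $\class{K}\models\varphi\thickapprox e$. A substitution $\sigma$ \emph{unifies} $\varphi$ in $\class{K}$ if $\class{K}\models\sigma\varphi$. Because of the deduction theorem, the usual characterization of structural completeness \cite[Prop.\,2.3]{Ber91} reads as follows.

\begin{Fact}\label{sc}
A variety $\class{K}$ of Brouwerian or Heyting algebras is SC iff, whenever $\class{K}\not\models\varphi\to\psi$, some substitution unifies $\varphi$ but not $\psi$ in $\class{K}$.
\end{Fact}

In a poset, $\up S$ and $\down S$ are the up-set and down-set generated by $S$, and $\max S$ is the set of maximal points of $S$. We say that $x$ \emph{sees} $y$ if $x\leq y$. A least point is called a \emph{root}.

A \emph{frame} is a poset $X$ with a greatest point $\top$ and a Boolean algebra of \emph{admissible} subsets such that, for each admissible $S$, the set $\down S$ is admissible and $S\subseteq\down\max S$. The non-empty admissible up-sets form a Brouwerian algebra $X^*$, in which $U\to V=X\sm\down(U\sm V)$. Under a valuation in $X^*$, a term is \emph{true} at the points of its value. Each \emph{cone} $\up x$ is a rooted frame, whose admissible sets are the traces of those of $X$. Truth at $x$ depends only on this cone.

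By a \emph{space} we mean an Esakia space with a greatest point, regarded as a frame whose admissible sets are the clopen ones. Cones of spaces are spaces, and every Brouwerian algebra is isomorphic to $X^*$ for some space $X$ \cite{BMR17,Esa19}. Spaces are compact and their cones are closed. Every point of a closed set lies above a minimal point of that set. If $y\nleqslant x$, then some clopen down-set contains $x$ but not $y$.

An \emph{expression} is built from variables by means of $\cup,\cap,\sm$ and $\down$. Under a valuation in $X^*$, a variable in an expression denotes the set of points where it is \emph{false}. Thus, such variables range over the proper admissible down-sets, and no expression has $\top$ in its value. The evaluation of expressions commutes with restriction to cones.

\begin{Lemma}\label{expr}
From an expression $S$ one can compute a term $S^\circ$ that is false precisely at the points of $\down S$, in every frame and under every valuation.
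\end{Lemma}
\begin{proof}
By induction, $S$ is a Boolean combination of values of terms. All terms are true at $\top$, while $\top\notin S$, so the disjunctive normal form presents $S$ as a finite union of sets $\alpha_i\sm\beta_i$, with $\alpha_i,\beta_i$ terms. Take $S^\circ=\bigwedge_i(\alpha_i\to\beta_i)$. Then $\down S$ is the complement of a term's value, so the induction can continue.
\end{proof}

Note that $S$ meets $\up x$ iff $x\in\down S$. So, suppose a Boolean combination of statements `$S=\emptyset$' is asserted of all cones in which a given expression is non-empty, under all valuations. By Lemma~\ref{expr}, this assertion amounts to one identity. We shall often use the equality
\begin{equation}\label{max}
\down(S\cap\max Z)=\down\bigl(Z\sm\down(Z\sm S)\bigr),
\end{equation}
which holds for all admissible $S,Z$.

Let $\sbA_\bot$ be the Heyting algebra obtained by adding a new least element to a Brouwerian algebra $\sbA$. Let $\varphi^\delta$ result from $\varphi$ on replacing each variable $x$ by $\neg\neg x\to x$. In $\sbA_\bot$, the latter operation fixes each element of $\sbA$ and sends $\bot$ to $e$. If a variety $\class{K}$ of Brouwerian algebras is axiomatized by terms $\gamma$, let $\class{K}^\bot$ be the variety of Heyting algebras axiomatized by $\neg x\vee\neg\neg x$ and the terms $\gamma^\delta$. Its finitely subdirectly irreducible nontrivial members are, up to isomorphism, the algebras $\sbA_\bot$ with $\sbA\in\class{K}$. In particular, $\class{K}\models\varphi$ iff $\class{K}^\bot\models\varphi^\delta$.

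\begin{Lemma}\label{heyting}
$\class{K}$ is SC iff $\class{K}^\bot$ is SC.
\end{Lemma}
\begin{proof}
Consider the assignments in algebras $\sbA_\bot$ that send just the variables in a set $Z$ to $\bot$. Under all of these, a Heyting term $\theta$ agrees with a term $\theta_Z$ that is either $\bot$ or a Brouwerian term in the remaining variables.

Let $\class{K}$ be SC and $\class{K}^\bot\not\models\varphi\to\psi$. Choose an assignment in some $\sbA_\bot$ ($\sbA\in\class{K}$) with $\varphi=e\neq\psi$, and let $Z$ be as above. If $\psi_Z=\bot$, let $\sigma$ send every variable to $e$. Otherwise let $\sigma$ unify $\varphi_Z$ but not $\psi_Z$ in $\class{K}$. The substitution sending $x\in Z$ to $\bot$, and $x\notin Z$ to $(\sigma x)^\delta$, unifies $\varphi$ but not $\psi$ in $\class{K}^\bot$.

Conversely, let $\class{K}^\bot$ be SC and $\class{K}\not\models\varphi\to\psi$. Some $\sigma$ unifies $\varphi\wedge\bigwedge\neg\neg x$ but not $\psi$ in $\class{K}^\bot$, where $x$ ranges over the variables of $\varphi,\psi$. Take $Z$ from an assignment refuting $\sigma\psi$ in some $\sbA_\bot$ ($\sbA\in\class{K}$). No $(\sigma x)_Z$ is $\bot$, and $x\mapsto(\sigma x)_Z$ unifies $\varphi$ but not $\psi$ in $\class{K}$.
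\end{proof}

\begin{Theorem}\label{kuz}
\textup{(Kuznetsov \cite{Kuz85}; see \cite{JK24} for an algebraic proof)}
Every variety of Heyting algebras is generated by those of its members that admit an operation $\Delta$ satisfying $x\leq\Delta x$ and $\Delta x\to x\thickapprox x$ and $\Delta x\leq y\vee(y\to x)$.
\end{Theorem}

\begin{Corollary}\label{km}
Let $\class{K}$ be a variety of Brouwerian algebras, with $\class{K}\not\models\varphi\to\psi$. Then there is a rooted space $X$ such that $X^*\in\class{K}$, some valuation makes $\varphi$ true and $\psi$ false at the root, and $\max(U\sm V)$ is clopen for all $U,V\in X^*$.
\end{Corollary}
\begin{proof}
The term $(\varphi\to\psi)^\delta$ fails in a member of $\class{K}^\bot$ that admits $\Delta$. Let $V$ be a clopen up-set of its Esakia dual, and let $x\notin V$. If $x$ is maximal outside $V$, then $x\in\Delta V$, as otherwise $x\in\Delta V\to V=V$. If instead $x<y\notin V$, take a clopen up-set $U$ containing $y$ but not $x$. Then $x\notin U\cup(U\to V)$, so $x\notin\Delta V$. It follows that $\max(U\sm V)=(U\cap\Delta V)\sm V$ is clopen for all clopen up-sets $U,V$. This property passes to cones.

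Let $X$ be the cone of a point where $\varphi^\delta$ is true and $\psi^\delta$ is false. Its clopen up-sets form a finitely subdirectly irreducible member of $\class{K}^\bot$, so $X$ has a greatest point and $X^*\in\class{K}$.
\end{proof}

\section{Markers}

\begin{Definition}
Admissible down-sets $D_1,D_2,D_3$ of a frame \emph{mark} a point $x$ if each of them contains a point strictly above $x$, but no point strictly above $x$ belongs to two of them. A \emph{marker} is a point marked by some triple. A \emph{marked set} is an admissible down-set whose maximal points are all markers. The \emph{marker-width} of a rooted frame is the supremum of the sizes of its antichains of markers.
\end{Definition}

Whether $x$ is a marker depends only on $\up x$. The down-sets marking a point are necessarily proper.

\begin{Lemma}\label{markers}\
\begin{enumerate}
\item\label{two} If $\up x\sm\{x\}=\up y\cup\up z$, then $x$ is not a marker.
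\item\label{covers} In a space, let $x\neq\top$ be a maximal point of a clopen set. If $x$ is not a marker, then $\up x\sm\{x\}=\up y\cup\up z$ for some (possibly equal) covers $y,z$ of $x$.
\item\label{mu} There is an expression $\mu(D_1,D_2,D_3)$ whose maximal points are just the points marked by $D_1,D_2,D_3$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(\ref{two}) Each of the three down-sets would contain $y$ or $z$.

(\ref{covers}) The set $S=\up x\sm\{x\}$ is closed, so each of its points lies above a cover of $x$. Suppose $y_1,y_2,y_3$ are distinct covers. Then $S\cap\down y_i\cap\down y_j=\emptyset$ for $i\neq j$. By compactness, this remains true when each $\down y_i$ is enlarged to a suitable clopen down-set. These down-sets mark $x$.

(\ref{mu}) Let $D=D_1\cap D_2\cap D_3$, and let $D'$ consist of the points in at least two of the $D_i$. Put
\[
\mu=D\sm\down\Bigl((D'\sm D)\cup\textstyle\bigcup_i\bigl(D\sm\down(D_i\sm D)\bigr)\Bigr).
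\]
A marked point belongs to $\mu$ and is maximal in $D$. Conversely, any point of $\max D$ above a point of $\mu$ is marked.
\end{proof}

By (\ref{max}), there is an expression in four variables for
\[
\down\bigl(E\cap\max\mu(D_1,D_2,D_3)\bigr).
\]
Its values are marked sets, and we call them \emph{simple}. Given copies $S_i$ of this expression in disjoint variables, put
\begin{equation}\label{hat}
\widehat S_i=\down\bigl(S_i\sm\textstyle\bigcup_{j\neq i}S_j\bigr).
\end{equation}
The sets $\max\widehat S_i$ are disjoint, and their union is an antichain of markers. Let $\omega_n$ be the term $(\widehat S_0\cap\dots\cap\widehat S_n)^\circ$.

\begin{Lemma}\label{width}
If all cones of a frame $X$ have marker-width at most $n$, then $X^*\models\omega_n$. The converse holds for spaces. In a rooted space of finite marker-width, $\down\tau$ is a simple marked set (hence clopen) for each marker $\tau$.
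\end{Lemma}
\begin{proof}
The first claim is clear. Given an antichain of markers $x_0,\dots,x_n$ in a cone of a space, take a triple marking $x_i$, and a proper clopen down-set $E_i$ containing $x_i$ but no other $x_j$. The resulting simple marked sets have $x_i\in\widehat S_i$, so $\omega_n$ fails. For the last claim, a triple marking $\tau$ marks only finitely many points. These form an antichain, so we can choose $E$ to contain $\tau$ and none of the others.
\end{proof}

\section{The Axioms}

A \emph{Minsky machine} has a finite set $Q$ of states, including a halting state $q_h$. Its \emph{configurations} are the triples $(q,m,n)\in Q\times\omega\times\omega$. It acts by finitely many \emph{transitions} $(q,\alpha,\beta)\to(q',\alpha',\beta')$. Here, $(\alpha,\alpha')$ has one of the forms $(m,m)$, $(m,m+1)$, $(m+1,m)$, $(0,0)$, and likewise for $(\beta,\beta')$, with $n$ in place of $m$. A configuration \emph{halts} if the state $q_h$ can be reached from it. We fix a machine whose set of halting configurations is $\Sigma^0_1$-complete \cite{Min67}.

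Let $I$ be the disjoint union of $Q$, two four-element sets $A,B$, and $\{0,1,\dots,5\}$. Put $N=|I|$. Fix a graph $\Gamma$ on $I$ that has $\{1,2\}$ as an edge and has no nontrivial automorphism. A tree with three arms of different lengths will do.

\begin{Definition}
A \emph{base} of a rooted frame is an antichain $(\tau_i:i\in I)$ of $N$ distinct markers for which the sets $F_i=\down\tau_i$ are admissible. Given a base and a non-empty $J\subseteq I$, we put
\[
\Phi_J=\textstyle\bigcup_{i\in J}F_i,\qquad \Phi=\Phi_I,\qquad
Z_J=\bigcap_{i\in J}F_i\sm\bigcup_{i\notin J}F_i .
\]
We call $Z_J$ a \emph{zone}, abbreviate $Z_{\{1,2\}}$ as $Z_{12}$, etc., and put $W=\max Z_{12}$. The base is \emph{regular} if $Z_J\neq\emptyset$ for each edge $J$ of $\Gamma$.
\end{Definition}

\begin{Definition}\label{guarded}
A \emph{guarded condition} on a rooted frame has the form
\begin{quote}
for every base, all marked sets $D_1,\dots,D_k\subseteq\Phi$ and all admissible sets $U_1,\dots,U_l$, the statement $\mathcal{B}$ holds.
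\end{quote}
Here, $\mathcal{B}$ is a Boolean combination of statements `$S=\emptyset$', where each $S$ is obtained from the sets $F_i$, $D_j$ and $\down(U_j\cap W)$ by means of $\cup,\cap,\sm,\down$.
\end{Definition}

\begin{Lemma}\label{terms}
From a guarded condition one can compute a term $\chi$ with the following property. Let $X$ be a frame whose cones have marker-width at most $N$. If all cones satisfy the condition, then $X^*\models\chi$. The converse holds for spaces.
\end{Lemma}
\begin{proof}
Represent the $F_i$ by the expressions $\widehat S_i$ ($i\in I$) of (\ref{hat}). In a cone where these are all non-empty, each has just one maximal point, and these points form a base. Represent each $D_j$ by a union of $N$ simple marked sets. In a space, all bases and marked sets of cones arise in these ways, by Lemma~\ref{width}. Represent each $U_j$ by a variable. Nothing is lost, as $U_j$ and $\down(U_j\cap W)$ have the same trace on the antichain $W$. Now apply (\ref{max}) and Lemma~\ref{expr}.
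\end{proof}

\subsection*{Templates}
Fix a base. A point is \emph{real} if it sees every $\tau_i$, a point of $Z_{125}$, and a point of $Z_J$ for each edge $J$ of $\Gamma$. The real points form a down-set. The \emph{successors} of a real point are the real points it sees, including itself. The members of $\max Z_{1234}$ are called \emph{template points}. The \emph{successors} of a template point are the members of $\max Z_{123}$ that it sees.

For an admissible set $U$, put
\[
U^t=\down(U\cap W)\quad\text{and}\quad U^r=\down(U^t\cap Z_{125}).
\]
Let $P=(U,V)$ be a pair of admissible sets. A real point \emph{rejects} $P$ if it belongs to $U^r\cap V^r$. A template point, or a member of $\max Z_{123}$, \emph{rejects} $P$ if it belongs to $U^t\cap V^t$.

A \emph{test} is a tuple $(\circ,P_1,P_2,P_3)$, consisting of a connective $\circ\in\{\wedge,\vee,\to\}$ and three such pairs. A real or template point $y$ \emph{passes} the test provided that $y$ rejects $P_3$ iff
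\begin{itemize}
\item $y$ rejects $P_1$ or $P_2$, when $\circ$ is $\wedge$;
\item $y$ rejects $P_1$ and $P_2$, when $\circ$ is $\vee$;
\item some successor of $y$ rejects $P_2$ but not $P_1$, when $\circ$ is $\to$.
\end{itemize}
Our central condition is the following.

\medskip\noindent
(Copy)\; \emph{For every base and every test, if some real point sees only template points that pass the test, then all template points and all real points pass it.}

\subsection*{Computations}
Given a base, an \emph{$A$-level} is a quadruple $\vec D$ of non-empty marked sets $D_i$ such that each point of $\max D_i$ lies in $\Phi_A\sm\Phi_B$ and in no $D_j$ with $j\neq i$. One example is $\vec A=(F_i:i\in A)$. Let $\vec D^+$ be the quadruple whose $i$th entry is the down-set generated by those points of $(\Phi_A\sm\Phi_B)\sm D_i$ that are marked by the other three $D_j$. These entries are marked sets. We define \emph{$B$-levels} $\vec E$, and $\vec B$ and $\vec E^+$, by interchanging $A$ and $B$.

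For $q\in Q$, let $[q,\vec D,\vec E]$ be the statement
\[
F_q\cap\textstyle\bigcup\vec D^+\cap\bigcup\vec E^+\;\not\subseteq\;\bigcup\vec D^{++}\cup\bigcup\vec E^{++}.
\]
For a configuration $c=(q,m,n)$, let $[c]$ be the case of this statement in which $\vec D$ and $\vec E$ result from $\vec A$ and $\vec B$ by $m$ and $n$ applications of $^+$, respectively.

\medskip\noindent
(Step)\; \emph{For every regular base, $A$-level $\vec D$ and $B$-level $\vec E$, the quadruple $\vec D^+$ is an $A$-level, $\vec E^+$ is a $B$-level, and $[q_h,\vec D,\vec E]$ fails. Also, $[q,\alpha,\beta]$ implies $[q',\alpha',\beta']$ for each transition, where $m,m+1,0$ are read as $\vec D,\vec D^+,\vec A$ in the first counter, and $n,n+1,0$ as $\vec E,\vec E^+,\vec B$ in the second.}

\medskip\noindent
(Start$_c$)\; \emph{Every base can be re-indexed so that it is regular and satisfies $[c]$.}

\medskip
By (\ref{max}) and Lemma~\ref{markers}(\ref{mu}), these three conditions are guarded.

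\begin{Definition}
For a configuration $c$, a \emph{$c$-model} is a frame whose cones have marker-width at most $N$ and satisfy (Copy), (Step) and (Start$_c$). The variety $\class{K}_c$ of Brouwerian algebras is axiomatized by $\omega_N$ and the terms that Lemma~\ref{terms} provides for these conditions.
\end{Definition}

Thus, a finite axiomatization of $\class{K}_c$ can be computed from $c$. If $X$ is a $c$-model then $X^*\in\class{K}_c$, and the converse holds for spaces.

\begin{Lemma}\label{run}
If a rooted frame satisfies \textup{(Step)} and has a regular base satisfying $[d]$, then the configuration $d$ does not halt and the frame is infinite.
\end{Lemma}
\begin{proof}
By induction, the iterates of $\vec A$ and $\vec B$ under $^+$ are levels, and $[d']$ holds for each $d'$ reachable from $d$. So no such $d'$ has state $q_h$. Each maximal point of an entry of $\vec D^+$ lies strictly below a maximal point of an entry of $\vec D$, so there are arbitrarily long chains.
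\end{proof}

\section{A Frame for the Machine}

To \emph{place} a point below $p_1,\dots,p_k$ is to add a new point whose strict upper bounds are the members of $\up\{p_1,\dots,p_k\}$. Let $\mathcal{C}$ be a set of non-halting configurations, closed under the transitions. We build a poset $Y_\mathcal{C}$ from $\{\top\}$ as follows.
\begin{enumerate}
\item For each $i\in I$, place three \emph{leaves} below $\top$, and place $\tau_i$ below these three.
\item For each edge $\{i,j\}$ of $\Gamma$, place a point below $\tau_i,\tau_j$.
\item For $i\in A$, put $x_0^i=\tau_i$, and place $x_{n+1}^i$ below $\tau_0$ and the three points $x_n^j$ with $i\neq j\in A$. These points form the \emph{$A$-tower}, whose $n$th \emph{row} is $\{x_n^i:i\in A\}$. Build a $B$-tower in the same way.
\item Fix $a\in A$ and $b\in B$. For each $(q,m,n)\in\mathcal{C}$, place a point below $x_{m+1}^a,x_{n+1}^b$. Below that point and $\tau_q$, place a \emph{configuration point}.
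\end{enumerate}
All cones of $Y_\mathcal{C}$ are finite, so it is a frame when all subsets are admissible.

\begin{Lemma}\label{machine}\
\begin{enumerate}
\item\label{m1} The markers of $Y_\mathcal{C}$ are the $\tau_i$ and the tower points. Their only antichain with at least $N$ members is $\{\tau_i:i\in I\}$. No point of $Y_\mathcal{C}$ sees every $\tau_i$.
\item\label{m2} Let $Y_\mathcal{C}$ be an up-set of a rooted frame $H$, in which all its subsets are admissible. Suppose that each point of $H\sm Y_\mathcal{C}$ either sees all of $Y_\mathcal{C}$ or is a non-marker in $Z_{12}\cup Z_{123}\cup Z_{1234}\cup Z_{125}$. Then $(\tau_i:i\in I)$ is a regular base of $H$, and no other indexing of it is regular. This base satisfies the demands of \textup{(Step)}, as well as $[d]$ for all $d\in\mathcal{C}$.
\end{enumerate}
\end{Lemma}
\begin{proof}
(\ref{m1}) Each $\tau_i$ is marked by the down-sets of its leaves, and $x_{n+1}^i$ by the sets $\down x_n^j$ ($j\neq i$). No other point is a marker, by Lemma~\ref{markers}(\ref{two}). In a tower, $x_{n+1}^i$ sees all points of earlier rows except $x_n^i$. So an antichain there lies within a row or has just two members. An antichain that meets a row of positive index omits $\tau_0$, and therefore has fewer than $N$ markers. The last claim is clear.

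(\ref{m2}) The two-element sets $J$ with $Z_J\neq\emptyset$ are exactly the edges of $\Gamma$. A regular re-indexing is therefore an automorphism of $\Gamma$, i.e., the identity.

The markers in $\Phi_A\sm\Phi_B$ are the points of the $A$-tower. So the $A$-levels are just the quadruples of principal down-sets of the points of a row, in any order. The only point marked by three of these, and lying outside the fourth, is the corresponding point of the next row. Hence $^+$ passes to the next row. The same applies to $B$.

Let $\vec D$ and $\vec E$ come from rows $m$ and $n$. A point in $F_q\cap\bigcup\vec D^+$ that does not see all of $Y_\mathcal{C}$ is the configuration point of some $(q,m',n')\in\mathcal{C}$. It sees points in the $A$-rows up to $m'+1$ and the $B$-rows up to $n'+1$, but in no others. Thus, $[q,\vec D,\vec E]$ holds iff $(q,m,n)\in\mathcal{C}$, and the remaining claims follow.
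\end{proof}

Note that each $\down\tau_i$ is a simple marked set here. So this base is given by the expressions (\ref{hat}) under a suitable valuation.

\section{Attaching a Template}

Let $\varphi,\psi$ be terms, and $\Sigma$ the set of their subterms. Replacing $e$ by $p\to p$, we may assume that $e\notin\Sigma$. Given pairs $P_\theta$ ($\theta\in\Sigma$), the \emph{$\Sigma$-tests} are
\[
(\circ,P_\alpha,P_\beta,P_\theta)\text{ \ for }\theta=\alpha\circ\beta\in\Sigma,
\quad\text{and}\quad(\to,P_\varphi,P_\varphi,P_\varphi).
\]
A point passes the last of these iff it does not reject $P_\varphi$. This section is devoted to the proof of the following result.

\begin{Theorem}\label{extension}
Suppose that $c$ does not halt and $\class{K}_c\not\models\varphi\to\psi$. Then there are a rooted $c$-model $G$, a base of $G$ whose sets $F_i$ are simple marked sets, and pairs $P_\theta$ $(\theta\in\Sigma)$, such that the root is real and rejects $P_\psi$, while every template point passes all $\Sigma$-tests.
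\end{Theorem}

Fix a rooted space $X$ and a valuation as in Corollary~\ref{km}, for $\class{K}_c$. Then $X$ is a $c$-model. We denote its greatest point by $\top_X$.

\subsection*{Subdividing $X$}
The \emph{type} $t(x)$ of $x\in X$ is the set of terms in $\Sigma$ that are false at $x$. So $x\leq y$ implies $t(x)\supseteq t(y)$. For each non-empty type $s$, the antichain $M_s=\max t^{-1}(s)$ is clopen, by Corollary~\ref{km}. Let $M$ be the union of these antichains. For $x\in M$, put $T(x)=\{t(y):y>x\}$. If $x\in M_s$, then $T(x)$ consists of the types $s'\neq s$ with $x\in\down t^{-1}(s')$, so $T$ is locally constant on $M$. Partition $M$ into
\begin{itemize}
\item $M^1$, the markers in $M$;
\item $M^2$, the non-markers $x\in M$ for which $T(x)$ has a greatest member;
\item $M^3$, the remaining points of $M$.
\end{itemize}
Each $M_s$ contains at most $N$ markers, and each of these is isolated, because $\{x\}=\down x\cap M_s$ (see Lemma~\ref{width}). So all three sets are clopen. By Lemma~\ref{markers}(\ref{covers}), each $x\in M^3$ has two covers $x_L,x_R$, whose types are the two maximal members of $T(x)$. We name them so that $t(x_L)$ depends only on $T(x)$.

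We add a point $x^-$ directly beneath each $x\in M^2$. For $x\in M^3$, we add points $x^L,x^R$ on the two edges that rise from $x$. To be precise, define the \emph{block} $\bl(x)$ to be $\{x,x^-\}$ if $x\in M^2$, or $\{x,x^L,x^R\}$ if $x\in M^3$, and $\{x\}$ otherwise. Let $\ul x=x^-$ if $x\in M^2$, and $\ul x=x$ otherwise. The union $X'$ of the blocks is ordered by prescribing its cones:
\begin{align*}
\up\ul x&=\textstyle\bigcup\{\bl(y):y\geq x\text{ in }X\} &&(x\in X);\\
\up x&=\up x^-\sm\{x^-\} &&(x\in M^2);\\
\up x^L&=\{x^L\}\cup\up\ul{x_L},\qquad \up x^R=\{x^R\}\cup\up\ul{x_R} &&(x\in M^3).
\end{align*}
This is a partial order, inducing the original one on $X$. If a point sees a member of a block $\bl(y)$ other than its own, then it sees $\ul y$. Define $h\colon X'\to X$ by $h(x)=h(x^-)=x$ and $h(x^L)=x_L$ and $h(x^R)=x_R$. Then
\begin{equation}\label{adjoint}
u\leq y\text{ \ iff \ }h(u)\leq y\qquad(u\in X',\ y\in X).
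\end{equation}

\subsection*{The frame $G$}
Let $\mathcal{C}$ consist of the configurations reachable from $c$. In $Y_\mathcal{C}$, let $w_0$ be the point placed below $\tau_1,\tau_2$ for the edge $\{1,2\}$. For each non-empty type $s$, place three more points $w_s^L,w_s^R,w_s^*$ below $\tau_1,\tau_2$. Call all of these the \emph{$w$-points}. We \emph{attach}
\begin{itemize}
\item $w_0$ to $\top_X$;
\item $w_s^*$ to $\ul x$, for $x\in M_s\cap(M^1\cup M^2)$;
\item $w_s^L$ to $x^L$ and $w_s^R$ to $x^R$, for $x\in M_s\cap M^3$.
\end{itemize}
For $u\in X'$, let $\Lambda(u)$ be the set of $w$-points attached to points $v\geq u$ of $X'$. Put $\mathcal{F}(u)=\{\Lambda(v):u\leq v\in X'\}$, so $\Lambda(u)=\bigcup\mathcal{F}(u)$. Only finitely many sets $\Lambda(u)$ and $\mathcal{F}(u)$ occur, and all are non-empty.

To \emph{collect} points $p_1,\dots,p_k$, put $z_1=p_1$ and place $z_j$ below $z_{j-1},p_j$ for $1<j\leq k$. We call $z_k$ a \emph{collector} of these points. The construction is completed as follows.
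\begin{enumerate}
\item For each set $\Lambda$ of the form $\Lambda(u)$, place a point $g_\Lambda$ below $\tau_3$ and a collector of $\Lambda$.
\item For each set $\mathcal{F}$ of the form $\mathcal{F}(u)$, place a point $f_\mathcal{F}$ below $\tau_4$ and a collector of $\{g_\Lambda:\Lambda\in\mathcal{F}\}$.
\item Place a point $\kappa$ below everything so far added to $Y_\mathcal{C}$, and below $Y_\mathcal{C}$ itself.
\item For each $w$-point $w$ that is attached to something, place an \emph{anchor} $\widetilde w$ below $w,\tau_5$.
\item Adjoin $X'$ as a down-set. Outside $X'$, a point $u\in X'$ sees just the members of $\up\kappa$ and of the sets $\up\widetilde w$ with $w\in\Lambda(u)$.
\end{enumerate}
The resulting poset $G$ has the root $\ul\rho$, where $\rho$ is the root of $X$. A set $S\subseteq G$ is declared admissible if
\[
S\cap X,\quad\{x:x^-\in S\},\quad\{x:x^L\in S\},\quad\{x:x^R\in S\}
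\]
are all clopen in $X$.

\begin{Lemma}
$G$ is a frame.
\end{Lemma}
\begin{proof}
The admissible sets clearly form a Boolean algebra. Let $S\subseteq X'$ be admissible, and let $S_0$ be the clopen set of all $x$ for which $\bl(x)$ meets $S$. With the right hand sides computed in $X$, we have:
\begin{itemize}
\item $\ul x\in\down S$ iff $x\in\down S_0$;
\item for $x\in M_s\cap M^2$, $x\in\down S$ iff $x\in S$ or $x\in\down(S_0\sm M_s)$;
\item for $x\in M^3$ with $t(x_L)=s'$, $x^L\in\down S$ iff $x^L\in S$ or $x\in\down(\down S_0\cap t^{-1}(s'))$.
\end{itemize}
The last item holds because each point of type $s'$ above $x$ lies above $x_L$, as $s'\not\subseteq t(x_R)$. The same applies to $x^R$. So $\down S$ is admissible. If instead $S$ misses $X'$, then $\down S\cap X'$ is either $X'$ or the down-set of an admissible subset of $X'$, determined by the attachments. Thus, the admissible sets are closed under $\down$.

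Now let $u\in S$, with $S$ admissible. The up-set $G\sm X'$ has no infinite ascending chain. So, in seeking a point of $\max S$ above $u$, we may assume that $S\cap\up u\subseteq X'$. If $S\cap\up u$ lies within the block of $u$, it is finite. Otherwise, $u$ sees $\ul y$ for some maximal point $y$ of $(S\cap X')_0$, and a maximal point of $S\cap\bl(y)$ will serve.
\end{proof}

\begin{Lemma}\label{nonew}
Every marker of $G$ in $X'$ belongs to $X$ and is a marker of $X$. The other markers of $G$ lie in $Y_\mathcal{C}\cup\{\kappa\}$.
\end{Lemma}
\begin{proof}
Lemma~\ref{markers}(\ref{two}) rules out all points placed below two others. It also rules out the following points of $X'$, whose strict upper bounds are generated by the two points indicated:
\begin{itemize}
\item $\top_X$ (by $\kappa$ and an anchor), and $x^-$ (by $x$ and an anchor);
\item $x^L$ and $x^R$ (by $\ul{x_L}$ or $\ul{x_R}$, and an anchor);
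\item $x\in M^3$ (by $x^L,x^R$);
\item $x\in M^2$ (by $\ul y,\ul z$, with $y,z$ as in Lemma~\ref{markers}(\ref{covers})).
\end{itemize}
The points of $M^1$ are markers of $X$. There remain the points $x\in X\sm M$ other than $\top_X$. Nothing is attached to these, so $\up x\sm\{x\}$ is the union of the cones $\up\ul y$ with $y>x$ in $X$. Consequently, if $D_1,D_2,D_3$ mark $x$ in $G$, then the clopen down-sets $\{y\in X:\ul y\in D_i\}$ mark $x$ in $X$.
\end{proof}

\begin{Lemma}\label{model}
$G$ is a $c$-model. With respect to the base $(\tau_i:i\in I)$ of $Y_\mathcal{C}$, the real points of $G$ are those of $X'$ and the template points are the $f_{\mathcal{F}(u)}$. A real point $u$ passes the same tests as $f_{\mathcal{F}(u)}$.
\end{Lemma}
\begin{proof}
The point $\kappa$ lies below $Y_\mathcal{C}$ and above $X'$. By Lemma~\ref{nonew}, an antichain of two or more markers therefore lies within $Y_\mathcal{C}$ or consists of markers of $X$. So $G$ has marker-width $N$. Consider a base in a cone $\up u$ of $G$.

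\emph{Case 1: the base lies in $X$.} Then $u\in X'$ and $\Phi\subseteq X'$, and the base is also a base of the cone $X_0=X\cap\up u$ of $h(u)$ in $X$. For $S\subseteq X_0$, put
\[
S^\sharp=\{v\in X'\cap\up u:h(v)\in S\}.
\]
By (\ref{adjoint}), we have $S^\sharp\cap X=S$ and $\max S^\sharp=\max S$. Also by (\ref{adjoint}), the map $S\mapsto S^\sharp$ preserves $\cup,\cap,\sm,\down$, and the down-set generated by $S$ in $\up u$ is $(\down S)^\sharp$.

Thus, the sets $F_i$ of $\up u$ are the images under $^\sharp$ of those of $X_0$, and the two cones have the same set $W$. A marked subset of $\Phi$ in $\up u$ is generated by finitely many markers of $X$ (Lemma~\ref{nonew}), so it is $D^\sharp$ for a marked subset $D$ of $\Phi$ in $X_0$. If $U$ is admissible in $\up u$, then $U\cap X$ is clopen in $X_0$ and has the same trace on $W$.

Therefore, in any instance of a guarded condition for this base of $\up u$, each set occurring is $S^\sharp$ for the corresponding set $S$ in an instance for $X_0$. As $S^\sharp$ is empty iff $S$ is, the two instances have the same truth value. The required conditions now follow from the fact that $X$ is a $c$-model.

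\emph{Case 2: the base lies in $Y_\mathcal{C}$.} By Lemma~\ref{machine}(\ref{m1}), it is an indexing of the $\tau_i$, whence $u\in X'\cup\{\kappa\}$. Lemma~\ref{machine}(\ref{m2}) applies to $\up u$, and it yields (Step) and (Start$_c$). An irregular indexing has no real points, so for (Copy) we need only consider the original indexing.

In that case, $W$ consists of the $w$-points, $\max Z_{123}$ of the $g_\Lambda$, $\max Z_{1234}$ of the $f_\mathcal{F}$, and $Z_{125}$ of the anchors in $\up u$. The real points are the members of $X'\cap\up u$. For a real point $v$ and a pair $P=(U,V)$, each of $v$, $g_{\Lambda(v)}$ and $f_{\mathcal{F}(v)}$ rejects $P$ iff $\Lambda(v)$ meets both $U$ and $V$. The successors of $f_{\mathcal{F}(v)}$ are the points $g_{\Lambda(v')}$, where $v'$ is a successor of $v$. So $v$ and $f_{\mathcal{F}(v)}$ pass the same tests. Since every real point sees all template points, (Copy) follows.
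\end{proof}

\begin{proof}[Proof of Theorem~\ref{extension}]
For $\theta\in\Sigma$, let
\[
P_\theta=\bigl(\{w_s^L,w_s^*:\theta\in s\},\ \{w_s^R,w_s^*:\theta\in s\}\bigr).
\]
For $u\in X'$, let $\lambda(u)$ be the set of all $\theta$ for which $u$ rejects $P_\theta$. Then $u\leq v$ implies $\lambda(u)\supseteq\lambda(v)$.

For a non-empty type $s$, the block of each point of $M_s$ has attached to it either $w_s^*$ or both $w_s^L$ and $w_s^R$. Every point of type $s$ lies below a point of $M_s$. Hence $\lambda(\ul x)=t(x)$ for all $x\in X$. For the same reason, if $x\in M^2$, then $\lambda(x)$ is the greatest member of $T(x)$. If $x\in M^3$, then $\Lambda(x^L)$ adds only the point $w_{t(x)}^L$ to $\Lambda(\ul{x_L})$. This has no effect on the second components of the pairs, so $\lambda(x^L)=t(x_L)$. Likewise, $\lambda(x^R)=t(x_R)$.

Thus, for each $u\in X'$, there exists $y\in X$ with $u\leq\ul y$ and $\lambda(u)=t(y)$. So $u$ passes the $\Sigma$-tests for $\wedge$ and $\vee$, and $\varphi\notin\lambda(u)$. Let $\theta=\alpha\to\beta\in\Sigma$. If $\theta\in\lambda(u)$, then $\alpha$ is true and $\beta$ false at some $z\geq y$ in $X$. The successor $\ul z$ of $u$ then rejects $P_\beta$ but not $P_\alpha$. Conversely, if a successor $v$ of $u$ does this, then $\theta\in\lambda(v)\subseteq\lambda(u)$, because $\lambda(v)$ is a type.

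All real points therefore pass all $\Sigma$-tests, and so do all template points, by Lemma~\ref{model}. Finally, $\psi\in t(\rho)=\lambda(\ul\rho)$.
\end{proof}

\section{Structural Completeness}

\begin{Theorem}\label{positive}
If $c$ does not halt, then $\class{K}_c$ is SC.
\end{Theorem}
\begin{proof}
Suppose $\class{K}_c\not\models\varphi\to\psi$, and let $\Sigma$ be as before. Represent the sets $F_i$ by the expressions (\ref{hat}), and each pair $P_\theta$ ($\theta\in\Sigma$) by two further variables. Call a point \emph{active} if it is real and every template point that it sees passes all $\Sigma$-tests. There is an expression for the set of active points. By Lemma~\ref{expr}, for each variable $p\in\Sigma$, there is a term $\sigma p$ that is false exactly at the points that see an active point rejecting $P_p$.

We claim that, in any $c$-model and under any valuation, for all $\theta\in\Sigma$,
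\begin{equation}\label{claim}
\sigma\theta\text{ is false at }x\quad\text{iff}\quad x\text{ is active and rejects }P_\theta.
\end{equation}
Suppose first that $x$ sees an active point. In the cone $\up x$, the sets $F_i$ are non-empty, so they come from a base. Also, $x$ is real. By (Copy), all template points and all real points in $\up x$ pass all $\Sigma$-tests. In particular, the active points in $\up x$ are just the real ones, and they include $x$. Thus, the active points form a down-set, and they all pass the $\Sigma$-tests.

If $x$ is inactive, then every $\sigma p$ is true throughout $\up x$, and hence so is every $\sigma\theta$. For active $x$, we use induction on $\theta$. The case of a variable holds because $U^r\cap V^r$ is a down-set. If $\theta=\alpha\circ\beta$, then (\ref{claim}) follows from the induction hypothesis and the fact that $x$ passes $(\circ,P_\alpha,P_\beta,P_\theta)$. When $\circ$ is $\to$, we also use the fact that the successors of $x$ are just the active points above it. This proves the claim.

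No active point rejects $P_\varphi$, so $\sigma\varphi$ is true everywhere in every $c$-model. Since the space dual to any member of $\class{K}_c$ is a $c$-model, $\class{K}_c\models\sigma\varphi$.

On the other hand, take the $c$-model $G$ of Theorem~\ref{extension}. Evaluate the variables so as to obtain its base and (the traces on $W$ of) its pairs $P_\theta$. The root is then active and rejects $P_\psi$, so $\class{K}_c\not\models\sigma\psi$. By Fact~\ref{sc}, $\class{K}_c$ is SC.
\end{proof}

\section{Undecidability}

Our proofs of structural incompleteness use the term
\[
\pi=\bigl((p_1\cap p_2)\sm\down(p_3\sm p_1)\bigr)^\circ .
\]
For points $y_1,y_2$ of a frame $X$, let $X[y_1,y_2]$ be the poset $\up\{y_1,y_2\}$ with a new root. It is a frame, whose admissible sets are the traces of those of $X$, with or without the root. By Lemma~\ref{markers}(\ref{two}), its markers are just the markers of $X$ in $\up\{y_1,y_2\}$.

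\begin{Lemma}\label{cover}
Let $\sigma$ be a substitution. Under some valuation in $X^*$, suppose that $\sigma p_i$ is false at $y_i$ and $\sigma p_3$ is true at $y_i$, for $i=1,2$. Then $X[y_1,y_2]^*\not\models\sigma\pi$.
\end{Lemma}
\begin{proof}
Restrict the valuation to $\up\{y_1,y_2\}$, and make all variables false at the new root. Let $U_i$ be the set where $\sigma p_i$ is false. The root belongs to $U_1\cap U_2$, and no other point belongs to $U_3$. So $U_3\sm U_1=\emptyset$, and $\sigma\pi$ is false at the root.
\end{proof}

\begin{Proposition}\label{negative}
If $c$ halts, then $\class{K}_c$ is not SC.
\end{Proposition}
\begin{proof}
By (Start$_c$) and Lemma~\ref{run}, no rooted $c$-model has a base. So, by Lemma~\ref{width}, a rooted space that is a $c$-model has marker-width less than $N$. Conversely, every rooted frame of marker-width less than $N$ is vacuously a $c$-model. Let
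\[
\psi=\bigl(\down(p_1\sm p_3)\cap\down(p_2\sm p_3)\bigr)^\circ.
\]
If $\class{K}_c\not\models\sigma\psi$, then some rooted space $X$ is a $c$-model and has points $y_1,y_2$ as in Lemma~\ref{cover}. Now $X[y_1,y_2]$ has marker-width less than $N$, so $\class{K}_c\not\models\sigma\pi$. Thus, every substitution that unifies $\pi$ also unifies $\psi$.

Yet $\pi\to\psi$ fails in the five-point $c$-model consisting of a root, three incomparable points $\ell_1,\ell_2,\ell_3$, and $\top$. (Make $p_i$ false just on $\down\ell_i$.)
\end{proof}

From now on, fix a non-halting configuration $c$. For a configuration $d$, consider one more condition on rooted frames.

\medskip\noindent
(Top$_d$)\; \emph{If a regular base satisfies $[d]$, then every marker lies in its set $\Phi$.}

\medskip\noindent
Its conclusion says that $\mu(D_1,D_2,D_3)\subseteq\Phi$ for all proper admissible down-sets $D_i$. So, although it is not guarded, the proof of Lemma~\ref{terms} supplies a term for it. Let $\class{L}_d$ be the subvariety of $\class{K}_c$ defined by that term.

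If $d$ does not halt, let $\mathcal{C}$ consist of the configurations reachable from $c$ or $d$. Let $H_d$ be $Y_\mathcal{C}$ with a root added, all subsets being admissible. By Lemma~\ref{machine}, $H_d$ has marker-width $N$, no smaller cone has a base, and (Step), (Start$_c$) and (Top$_d$) hold. For the regular base, $Z_{125}=\emptyset$, so (Copy) holds vacuously. Thus, $H_d^*\in\class{L}_d$.

\begin{Proposition}\label{second}
$\class{L}_d$ is SC iff $d$ halts.
\end{Proposition}
\begin{proof}
If $d$ halts, then (Top$_d$) holds vacuously in $c$-models, by Lemma~\ref{run}. So $\class{L}_d=\class{K}_c$, which is SC by Theorem~\ref{positive}.

Suppose $d$ does not halt. Represent the $F_i$ by (\ref{hat}), using variables other than $p_1,p_2,p_3$. Let $S$ be an expression for the set of points in whose cones the $F_i$ come from a regular base satisfying $[d]$, while $p_1\sm(p_3\cup\Phi)$ and $p_2\sm(p_3\cup\Phi)$ are non-empty. Put $\psi=S^\circ$.

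In $H_d$, use the base $(\tau_i:i\in I)$ and make $p_i$ false just on $\down\ell_i$, where $\ell_1,\ell_2,\ell_3$ are the leaves of $\tau_0$. Then $\pi$ is true and $\psi$ is false at the root. So $\class{L}_d\not\models\pi\to\psi$.

Suppose $\class{L}_d\not\models\sigma\psi$. Then some rooted space $X$, with $X^*\in\class{L}_d$, has a regular base satisfying $[d]$ and points $y_1,y_2\notin\Phi$ as in Lemma~\ref{cover}. As $\Phi$ is a down-set, (Top$_d$) shows that $\up\{y_1,y_2\}$ contains no marker. So $X[y_1,y_2]$ has no markers, and it satisfies all our conditions vacuously. Hence $\class{L}_d\not\models\sigma\pi$. By Fact~\ref{sc}, $\class{L}_d$ is not SC.
\end{proof}

\begin{Theorem}\label{main}
It is undecidable whether a given finite set of identities defines a structurally complete variety of Brouwerian algebras. Both the halting problem and its complement are many-one reducible to this problem, so it is neither recursively enumerable nor co-recursively enumerable. The same is true for Heyting algebras, i.e., for finitely axiomatized superintuitionistic logics.
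\end{Theorem}
\begin{proof}
Finite axiomatizations of $\class{K}_d$ and $\class{L}_d$ can be computed from $d$. The first variety is SC iff $d$ does not halt, by Theorem~\ref{positive} and Proposition~\ref{negative}. The second is SC iff $d$ halts, by Proposition~\ref{second}. For Heyting algebras, use $\class{K}_d^\bot$ and $\class{L}_d^\bot$ and Lemma~\ref{heyting}.
\end{proof}

\begin{Theorem}\label{wild}
There is a finitely based structurally complete variety of Brouwerian algebras that has an undecidable equational theory and is not generated by its finite members. There is also such a variety of Heyting algebras.
\end{Theorem}
\begin{proof}
The variety $\class{K}_c$ is SC. Let $\chi_d$ be the term for the guarded condition `no regular base satisfies $[d]$'. If $d$ halts, then $\class{K}_c\models\chi_d$, by Lemma~\ref{run}. Otherwise, $\chi_d$ fails in $H_d^*\in\class{K}_c$. So the equational theory is undecidable. By Lemma~\ref{run} again, $\chi_c$ holds in all finite members of $\class{K}_c$, although it fails in $H_c^*$. The terms $\chi_d^\delta$ establish the same facts for $\class{K}_c^\bot$.
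\end{proof}

Rybakov \cite{Ryb97} proved that a superintuitionistic logic is SC iff its greatest modal companion is (also see \cite{Str18}). That companion is axiomatized over $\mathbf{Grz}$ by the G\"odel translations of the logic's axioms, so we obtain:

\begin{Corollary}
Structural completeness is undecidable for finitely axiomatized normal extensions of $\mathbf{Grz}$, and hence for those of $\mathbf{S4}$.
\end{Corollary}

By Fact~\ref{sc}, the decision problem in Theorem~\ref{main} belongs to the class $\Pi^0_3$. We have not determined its exact position in the arithmetical hierarchy.

\end{document}
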